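\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\mfs{\mathfrak{s}}
\def\mft{\mathfrak{t}}
\def\SW{\operatorname{SW}}
\def\spinc{\textup{Spin}^c}
\def\Xbar{\overline{X}}
\def\CPbar{\overline{\mathbb{C}P^2}}

\title[Positive definite four-manifolds and scalar curvature]{A note on positive definite four-manifolds and scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the Gromov-Lawson surgery theorem to give a short proof of a result of Hom and Lidman: there is no symplectic form on a closed, positive definite four-manifold with $b_2^+ \geq 2$ which can be built without 1-handles or without 3-handles.
\end{abstract}

\maketitle

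\section{Introduction}\label{sec:intro}

A central conjecture in the geography of symplectic four-manifolds predicts that the simply-connected ones obey the Bogomolov-Miyaoka-Yau inequality $3\sigma \leq \chi$. (Unless stated otherwise, four-manifolds are smooth, connected, and oriented.) A closed, simply-connected, positive definite four-manifold has $\sigma = b_2^+$ and $\chi = b_2^+ + 2$, so it violates the inequality as soon as $b_2^+ \geq 2$. One therefore expects that such a manifold is never symplectic.

Hom and Lidman confirmed this for manifolds which are {\em geometrically simply-connected}, meaning that some handle decomposition has no 1-handles. Turning the decomposition upside-down, one may equally well ask for no 3-handles.

\begin{theorem}[Hom-Lidman, {\cite[Theorem 1.1]{HomLidman}}]\label{thm:main}
A closed, geometrically simply-connected four-manifold $X$ with positive definite intersection form and $b_2^+(X) \geq 2$ carries no symplectic form.
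\end{theorem}

The original proof computes a cobordism map in Heegaard Floer homology from the mapping cone formula. The simplest earlier proof that we know of is due to Yasui \cite{Yasui}, who had the idea of passing to $X \# \Xbar$, where $\Xbar$ is $X$ with the opposite orientation. Since $\Xbar$ is negative definite, this sum behaves like a blow-up of $X$, and has non-trivial Seiberg-Witten invariants if $X$ does. To reach a contradiction, Yasui selects a homologically essential 2-handle, slides it over its mirror image, and caps off the resulting slice knot to obtain an essential sphere of square zero. He then invokes the adjunction inequality for spheres. (His argument is written for the Bauer-Furuta invariant; see \cite[Remark 2.10]{Yasui} for the version just described.)

In this note, we keep Yasui's passage to $X \# \Xbar$ and replace everything after it with one observation: {\em $X \# \Xbar$ has a metric of positive scalar curvature}, because it bounds a five-dimensional handlebody with no handles of index greater than two. There is then no handle to select, no handleslide or knot to consider, and no surface to construct. In place of the adjunction inequality we use Witten's vanishing theorem, which comes straight from the Weitzenb\"ock formula. The metric is provided by the classical surgery theorem of Gromov-Lawson and Schoen-Yau, which involves no gauge theory.

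\begin{remark}
Yasui notes in \cite[Remark 2.11]{Yasui} that his proof can be shortened when $X$ has neither 1-handles nor 3-handles, for then $X \# \Xbar$ is a connected sum of $S^2$-bundles over $S^2$ \cite[Corollary 5.1.6]{GompfStipsicz}. That identification is not available under the hypotheses of Theorem~\ref{thm:main}. Scalar curvature lets us proceed without knowing the diffeomorphism type of $X \# \Xbar$.
\end{remark}

\begin{remark}
None of the ingredients is new. The existence of positive scalar curvature metrics on the boundaries of such handlebodies is a standard consequence of the surgery theorem (compare \cite{Carr}), and negative definite summands have been used before to produce manifolds without such metrics \cite{HKW}. Our contribution is to point out that together they prove Theorem~\ref{thm:main}, which we have not seen observed elsewhere.
\end{remark}

\noindent {\bf Outline:} Section~\ref{sec:background} states the four classical theorems that we quote. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, followed by a variant which needs only two of them.

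\section{Four-manifold invariants and scalar curvature}\label{sec:background}

\subsection{The Seiberg-Witten invariants}
For a closed four-manifold $M$ with $b_2^+(M) \geq 2$, the Seiberg-Witten invariant is a finitely supported function
\[
\SW_M \colon \spinc(M) \to \Z,
\]
which orientation-preserving diffeomorphisms preserve up to sign \cite{Witten}. We use two criteria for it to be non-trivial.

\begin{theorem}[Taubes, \cite{Taubes}]\label{thm:taubes}
If $M$ is a closed symplectic four-manifold with $b_2^+(M) \geq 2$ in the symplectic orientation, then $\SW_M \not\equiv 0$.
\end{theorem}

\begin{theorem}[Kotschick-Morgan-Taubes, {\cite[Proposition 2]{KMT}}]\label{thm:blowup}
Let $M$ and $N$ be closed four-manifolds with $b_2^+(M) \geq 2$ and $b_1(N) = b_2^+(N) = 0$. If $\SW_M \not\equiv 0$, then $\SW_{M \# N} \not\equiv 0$.
\end{theorem}

Theorem~\ref{thm:blowup} is the blow-up formula with $N$ in the role of $\CPbar$. Explicitly, Donaldson's theorem \cite{Donaldson} provides $\mft \in \spinc(N)$ with $c_1(\mft)^2 = -b_2(N)$. For each $\mfs \in \spinc(M)$, the moduli spaces for $\mfs$ and $\mfs \# \mft$ then have the same expected dimension, and the formula reads $\SW_{M \# N}(\mfs \# \mft) = \pm \SW_M(\mfs)$. A detailed proof is given in \cite[Theorem 14.1.1]{Froyshov}.

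\subsection{Positive scalar curvature}
We also need one obstruction to positive scalar curvature and one construction of it.

\begin{theorem}[Witten, \cite{Witten}]\label{thm:witten}
If a closed four-manifold $M$ with $b_2^+(M) \geq 2$ has a metric of positive scalar curvature, then $\SW_M \equiv 0$.
\end{theorem}

\begin{theorem}[Gromov-Lawson, {\cite[Theorem A]{GromovLawson}}; Schoen-Yau, \cite{SchoenYau}]\label{thm:surgery}
If a closed, possibly disconnected manifold has a metric of positive scalar curvature, then so does every manifold obtained from it by surgery on a framed sphere of codimension at least three.
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

The hypothesis on handles enters through the following lemma, which places no condition on the intersection form.

\begin{lemma}\label{lem:double}
If $X$ is a closed, geometrically simply-connected four-manifold, then $X \# \Xbar$ has a metric of positive scalar curvature.
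\end{lemma}

\begin{proof}
Choose a handle decomposition of $X$ with no 3-handles. It has exactly one 4-handle, since $X$ is connected and the dual decomposition has no 1-handles. Let $X^\circ$ be the union of the other handles. Then $X^\circ$ is the complement of an open ball in $X$, so after rounding corners,
\[
\partial \big(X^\circ \times [0,1]\big) = X \# \Xbar.
\]
The product of a four-dimensional $k$-handle with $[0,1]$ is a five-dimensional $k$-handle, so $X^\circ \times [0,1]$ is built from handles of index $0$, $1$, and $2$. Its boundary is therefore obtained from a disjoint union of four-spheres by surgeries on copies of $S^0$ and $S^1$, which have codimension four and three. Give the four-spheres their round metrics and apply Theorem~\ref{thm:surgery} to each surgery in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $b_1(\Xbar) = b_2^+(\Xbar) = 0$ and $b_2^+(X \# \Xbar) = b_2^+(X) \geq 2$. Suppose that $X$ has a symplectic form. Since $b_2^+(\Xbar) = 0$, this form induces the given orientation. Theorems~\ref{thm:taubes} and~\ref{thm:blowup} then give $\SW_{X \# \Xbar} \not\equiv 0$, whereas Lemma~\ref{lem:double} and Theorem~\ref{thm:witten} give $\SW_{X \# \Xbar} \equiv 0$. This is a contradiction.
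\end{proof}

We end with a separate argument for the reader who would rather quote as little as possible. It is longer, but it dispenses with Theorems~\ref{thm:witten} and~\ref{thm:surgery} as well as the adjunction inequality. It uses Yasui's sphere \cite[Lemma 2.6]{Yasui}, obtained here without a handleslide, and the idea of Fintushel and Stern \cite{FintushelStern} that a sphere of square zero leads to infinitely many basic classes after a blow-up.

Suppose that $X$ as in Theorem~\ref{thm:main} is symplectic, and let $Z = X \# \Xbar \# \CPbar$. Call a class in $H_2(Z;\Z)$ {\em basic} if it is Poincar\'e dual to $c_1(\mfs)$ for some $\mfs$ with $\SW_Z(\mfs) \neq 0$. The basic classes are characteristic, and they form a finite set invariant under orientation-preserving diffeomorphisms. This set is non-empty by Theorems~\ref{thm:taubes} and~\ref{thm:blowup}.

Take a decomposition of $X$ with no 1-handles, with the 2-handles attached along a link in the boundary of the 0-handle $B$. View $X \# \Xbar$ as the double of $X - \operatorname{int} B$. The cores of the 2-handles generate $H_2(X,B;\Z) \cong H_2(X;\Z)$, so some core $D$ represents a non-zero class $a$, and $a \cdot a > 0$. The double of $D$ is an embedded sphere whose class $S = (a,-a) \in H_2(X;\Z) \oplus H_2(\Xbar;\Z)$ has square zero. Tubing it to the exceptional sphere $e \subset \CPbar$, we represent both classes $E_\pm = S \pm [e]$ by embedded spheres in $Z$. They satisfy
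\[
E_\pm \cdot E_\pm = -1, \qquad E_\pm \cdot S = 0, \qquad E_\pm \cdot a = a \cdot a > 0.
\]
Each of these spheres splits off a $\CPbar$ summand. Complex conjugation on that summand gives an orientation-preserving diffeomorphism of $Z$ inducing the reflection $x \mapsto x + 2(x \cdot E_\pm)E_\pm$.

Orient $D$ so that some basic class $k$ has $k \cdot S \geq 0$, and among all such $k$ choose one maximizing $k \cdot a$. The integers $k \cdot E_+$ and $k \cdot E_-$ are odd and have non-negative sum, so one of them is positive. The corresponding reflection sends $k$ to a basic class with the same product with $S$ and a strictly larger product with $a$. This contradicts the choice of $k$.

\end{document}
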